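\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\into{\hookrightarrow}
\newcommand\mme{m.m.e.}

\begin{document}

\title[Loop shifts and almost Borel structure]
{Loop shifts and the almost Borel structure of surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyle and Buzzi proved that a $C^{1+}$ surface diffeomorphism is Borel isomorphic to a countable state Markov shift once measures of zero entropy are neglected. We give a short proof of the complete form of their theorem. It uses no Markov partitions, invariant manifolds or finite-to-one codings.

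We first show, in any dimension, that the orbits returning to a small piece of a Pesin block lie in an injective image of a loop shift. This takes one shadowing estimate and a unique factorization argument. Hochman's embedding theorem then merges countably many such loop shifts into one Markov shift.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A diffeomorphism can be compared with a Markov shift one invariant measure at a time, or for all measures at once by a single Borel map. Boyle and Buzzi \cite{BB}, building on Hochman \cite{Hochman}, showed that the second comparison is possible for every $C^{1+}$ surface diffeomorphism, apart from some measures of zero entropy. Their proof starts from Sarig's Markov partitions \cite{Sarig} and then removes the multiplicity of the resulting coding.

We give a proof in which the codings are injective from the start. They are built directly from the Oseledets estimates, so that neither Sarig's construction nor the analysis of its fibers is needed.

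\subsection{Surface diffeomorphisms}
Manifolds are compact, smooth and without boundary, and $C^{1+}$ means that the derivative is H\"older continuous. Unless stated otherwise, a \emph{measure} is an invariant, ergodic, nonatomic Borel probability. An integer $p\geq1$ is a \emph{period} of a measure if $e^{2\pi i/p}$ is one of its eigenvalues. Other terms are explained in Sec.~\ref{sec.back}. The following is the main result of Boyle and Buzzi, \cite[Thm.~8.2]{BB}.

\begin{theorem}\label{thm.main}
Let $f$ be a $C^{1+}$ diffeomorphism of a surface $M$. There is a partition of $M$ into invariant Borel sets $Y$ and $Z$ such that $Y$ is almost-Borel isomorphic to a Markov shift and all invariant probabilities on $Z$ have zero entropy. The measures carried by $Z$ are exactly the measures $\mu$ with these three properties:
\begin{enumerate}[\rm(i)]
\item $\mu$ has zero entropy;
\item $\mu$ has a zero Lyapunov exponent;
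\item no period of $\mu$ is the maximal period of a measure of positive entropy.
\end{enumerate}
\end{theorem}

In particular, $f$ is Borel isomorphic to a Markov shift \emph{modulo zero entropy}, that is, after removing sets which are null for all measures of positive entropy. This is \cite[Thm.~1.1]{BB}.

The classification \cite[Thm.~1.2]{BB} comes out of the same proof. Let $u(p)$ be the supremum of the entropies of the measures with maximal period $p$, with $\sup\emptyset=0$. When $u(p)>0$, let $\eta(p)$ be the number of those measures that have entropy $u(p)$.

\begin{theorem}\label{thm.class}
The sequences $u$ and $\eta$ form a complete invariant of $C^{1+}$ surface diffeomorphisms for Borel isomorphism modulo zero entropy.
\end{theorem}

Both theorems are deduced in Sec.~\ref{sec.surface} from the next two.

\subsection{Injective codings}
A measure is \emph{hyperbolic} if none of its Lyapunov exponents is zero. In Secs.~\ref{sec.shadow} and \ref{sec.coding} we prove:

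\begin{theorem}\label{thm.coding}
Let $f$ be a $C^{1+}$ diffeomorphism of a manifold $M$ of any dimension. There are countably many loop shifts $X_i$, of finite positive entropy, and continuous equivariant injections $\pi_i:X_i\to M$, such that each hyperbolic measure is carried by some $\pi_i(X_i)$.
\end{theorem}

What is new here is the proof. Injective codings are known to follow from the finite-to-one codings of Sarig \cite{Sarig} and Ben Ovadia \cite{BenOvadia}. This is done for one measure at a time in \cite{BB}, by fibered products, and for many measures at once by Buzzi \cite{BuzziDegree}, by Bowen quotients and magic words. Buzzi, Crovisier and Sarig \cite{BCS} code homoclinic classes by irreducible shifts and obtain a second proof of the classification for $C^\infty$ maps. All these arguments begin with a countable Markov partition. Such a partition has further properties, local compactness for instance, which we neither need nor recover.

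The closest construction to ours is that of Climenhaga, Luzzatto and Pesin \cite{CLP}. They build first return Young towers for an iterate of a surface diffeomorphism out of \emph{almost returns} to a Pesin block. Their return branches are also used in the recent work of Lin and Tian \cite{LinTian} on measures of maximal entropy. The \emph{links} defined below are a metric version of almost returns. The construction in \cite{CLP} needs Lyapunov charts and ``nice domains'' bounded by invariant curves of periodic points, and the latter confine it to surfaces. We use neither.

\subsection{Unions of Markov shifts}
The images $\pi_i(X_i)$ may overlap. In Sec.~\ref{sec.union} we show that this does no harm:

\begin{theorem}\label{thm.union}
Let $Y$ be a Borel system with countably many subsystems $Y_i$. Assume that $Y_i$ is almost-Borel isomorphic to an irreducible Markov shift $X_i$ of period $p_i$ and entropy $h_i\in(0,\infty)$. Assume also that for each measure $\mu$ of $Y$ there is $i$ such that either $\mu(Y_i)=1$, or $\mu$ has period $p_i$ and entropy less than $h_i$. Then $Y$ is almost-Borel isomorphic to a Markov shift.
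\end{theorem}

This statement, and the strategy of separating a universal part from countably many top measures, come from \cite{Hochman} and \cite[Secs.~3--4]{BB}. We prove it afresh, with short replacements for the disjointification lemma and the periodic decomposition of \cite{BB}.

Beyond textbook ergodic theory, Theorem~\ref{thm.main} thus rests on four published results: the Oseledets estimates, Ruelle's inequality, Gurevi\v{c}'s theorem on measures of maximal entropy, and Hochman's theorem. They are stated in Sec.~\ref{sec.back}, and the original proof uses all of them too. Ornstein's theorem enters only in Theorem~\ref{thm.class}.

\subsection{The overlap principle}
The reason for injectivity is easiest to see in a shift space. Fix a set $K$ of sequences. Call a word a link if it begins the future of some point of $K$ and ends the past of some point of $K$. Suppose a sequence is cut into links in two ways. Each piece of the common refinement is a prefix of one link and a suffix of another, so it is a link. Hence factorization into indecomposable links is unique. Closure under overlaps is a familiar route to free concatenation: see the theory of circular codes \cite{BPR}, condition [III] of Climenhaga \cite{Climenhaga}, and the saturation argument of \cite{CLP}.

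For a diffeomorphism, equality of words becomes closeness of orbits, and the constants must not deteriorate when links overlap. Two facts prevent this. Shadowing improves the allowed error by a factor of four, and distinct cuts are far apart because $K$ is small. The second fact plays a similar role in Pinheiro's nested sets \cite{Pinheiro}.

\section{Definitions and background}\label{sec.back}

\subsection{Borel systems}
A \emph{Borel system} is an automorphism of a standard Borel space, and a \emph{subsystem} is an invariant Borel subset. A Borel set is \emph{almost null} if it is null for every measure. We write $X\into Y$ if there is an equivariant Borel injection into $Y$, defined on a subsystem of $X$ with almost null complement. By the Lusin--Souslin theorem \cite[Sec.~15]{Kechris}, such an \emph{embedding} has Borel image and Borel inverse. It therefore sends each measure to an isomorphic one, and embeddings can be composed. If the image also has almost null complement, then $X$ and $Y$ are \emph{almost-Borel isomorphic}, written $X\cong Y$.

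The points generic for a measure $\mu$, with respect to a fixed countable generating algebra, form a subsystem which carries $\mu$ and no other measure. Distinct measures give disjoint subsystems.

\subsection{Periods}
Divisors and least common multiples of periods of a measure are again periods. So if a measure has a maximal period, its periods are the divisors of that one. The next lemma is the periodic decomposition of \cite{BB}. A direct proof is in Appendix~\ref{sec.app}.

\begin{lemma}\label{lem.period}
Let $(X,T)$ be a Borel system and $p\geq1$. There is a Borel set $Q=T^pQ$ such that $Q,TQ,\dots,T^{p-1}Q$ are disjoint and their union $X^{(p)}$ carries exactly the measures with period $p$.
\end{lemma}

\subsection{Markov shifts}
A \emph{Markov shift} is the shift $\sigma$ on the bi-infinite paths of a countable directed graph. It is \emph{irreducible} if the graph is strongly connected. Its \emph{period} is then the g.c.d.\ of the lengths of the cycles, and it is \emph{mixing} if this period is $1$. Its \emph{entropy} is the supremum of the entropies of its invariant probabilities, and a measure attaining it is an \mme\ As in \cite{BB}, all irreducible components of our Markov shifts have finite entropy.

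An irreducible shift of period $p$ and entropy $h$ consists of $p$ cyclically permuted sets, on each of which $\sigma^p$ is a mixing Markov shift of entropy $ph$. In particular all its measures have period $p$.

Let $\cA$ be a countable set in which each element $w$ has a length $n(w)\geq1$. The \emph{loop shift} on $\cA$ has vertices $(w,j)$ with $0\leq j<n(w)$, and edges $(w,j)\to(w,j+1)$ and $(w,n(w)-1)\to(w',0)$. Its points are the partitions of $\ZZ$ into finite intervals, each labeled by an element of $\cA$ of the same length. It is irreducible, its period is the g.c.d.\ of the lengths, and its entropy is positive if $\#\cA\geq2$.

\begin{theorem}[Gurevi\v{c} \cite{Gurevic}; see {\cite[Ch.~7]{Kitchens}}]\label{thm.gurevic}
An irreducible Markov shift of entropy $h\in(0,\infty)$ has at most one \mme\ For a loop shift, let $L(z)=\sum_{w\in\cA}z^{n(w)}$. Then $e^{-h}=\sup\{z\geq0:L(z)\leq1\}$, and there is no \mme\ if $L(e^{-h})<1$.
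\end{theorem}

\begin{theorem}[Hochman {\cite[Secs.~1.4 and 4.1]{Hochman}}; see also \cite{BuzziLect}]\label{thm.hochman}
Let $X$ and $Y$ be Borel systems and $0<h<\infty$.
\begin{enumerate}[\rm(a)]
\item If $X\into Y$ and $Y\into X$, then $X\cong Y$.
\item Some subsystem of $Y$ carries exactly the measures of $Y$ with entropy less than $h$.
\item If $X$ is a mixing Markov shift of entropy $h$ and all measures of $Y$ have entropy less than $h$, then $Y\into X$.
\end{enumerate}
\end{theorem}

A \emph{$p$-Bernoulli} system is the product of a Bernoulli shift and a cyclic permutation of $p$ points. Its maximal period is $p$. For Theorem~\ref{thm.class} only, we need two more facts. The \mme\ in Theorem~\ref{thm.gurevic} is $p$-Bernoulli, where $p$ is the period of the shift \cite{OS,ASS}. Two $p$-Bernoulli systems of equal entropy are isomorphic \cite{Ornstein}.

\subsection{Hyperbolic measures}
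Let $f$ be a $C^{1+}$ diffeomorphism of $M$. Its topological entropy is finite. We identify a point $a\in M$ with its orbit and write $a_k=f^k(a)$.

If $M$ is a surface, Ruelle's inequality \cite{Ruelle}, applied to $f$ and $f^{-1}$, shows that measures of positive entropy are hyperbolic.

We use Oseledets' theorem in the following standard form \cite[Sec.~3.3]{BP}. Let $\mu$ be hyperbolic, and let $\chi>0$ be smaller than the absolute values of its exponents. Let $P^s,P^u$ be the projections of the invariant splitting $E^s\oplus E^u$. For each $\epsilon>0$ and $\mu$-a.e.\ $a$ there is $C_0<\infty$ such that, for all $k\in\ZZ$ and $n\geq0$,
\begin{equation}\label{eq.oseledets}
\|Df^{n}P^s(a_k)\|\leq C_0e^{\epsilon|k|-\chi n},\qquad
\|Df^{-n}P^u(a_k)\|\leq C_0e^{\epsilon|k|-\chi n}.
\end{equation}

\section{Shadowing near a Pesin block}\label{sec.shadow}

In this section and the next, $f$ is a $C^{1+\beta}$ diffeomorphism of $M$ with $0<\beta\leq1$. We embed $M$ in some $\RR^D$ and use the Euclidean norm. Compose $f$ with the nearest point projection onto $M$ and cut off away from $M$. This gives an extension $F:\RR^D\to\RR^D$ of $f$ which maps a neighborhood of $M$ into $M$, with $\|DF(y)-DF(z)\|\leq H|y-z|^\beta$ for some constant $H$. For $z\in M$ we have $DF(z)=Df(z)\Pi(z)$, where $\Pi(z)$ is the orthogonal projection onto $T_zM$.

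\subsection{Pesin blocks}
We record hyperbolicity through the Green's function of the linearized equation.

\begin{definition}
Let $0<\theta<1$ and $C\geq1$. The \emph{block} $\Lambda_{\theta,C}$ is the set of $a\in M$ such that, for each $k\in\ZZ$, there are $D\times D$ matrices $(G_i)_{i\in\ZZ}$ with
\begin{equation}\label{eq.green}
G_i-G_{i+1}\,DF(a_{k+i})=\delta_{i0}\,I,\qquad \|G_i\|\leq C\theta^{3|i|-\beta|k|}.
\end{equation}
\end{definition}

Blocks are closed, by a diagonal argument.

\begin{lemma}\label{lem.blocks}
Each hyperbolic measure is carried by the union of the blocks $\Lambda_{\theta,C}$ with $\theta$ and $C$ rational.
\end{lemma}

\begin{proof}
Take a rational $\theta\in(e^{-\chi/4},1)$, put $\epsilon=\beta\log(1/\theta)<\chi/4$, and let $a$ satisfy \eqref{eq.oseledets}. Given $k$, set
\[
G_i=\begin{cases}
Df^{-i}P^s\Pi(a_{k+i})&\text{if }i<0,\\
I-P^u\Pi(a_k)&\text{if }i=0,\\
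-Df^{-i}P^u\Pi(a_{k+i})&\text{if }i>0.
\end{cases}
\]
The identity in \eqref{eq.green} follows from the invariance of the splitting. Also
$\|G_i\|\leq(C_0+1)e^{\epsilon|k|-(\chi-\epsilon)|i|}\leq(C_0+1)\theta^{3|i|-\beta|k|}$.
\end{proof}

\subsection{Links and chains}\label{sec.links}
Fix a block $\Lambda=\Lambda_{\theta,C}$ and a nonperiodic point $o\in\Lambda$. Choose an integer $N$, and then $\rho>0$, such that
\begin{equation}\label{eq.constants}
2C\theta^N\leq\frac1{16},\qquad
CH(2\rho)^\beta\theta^{-3}\sum_{i\in\ZZ}\theta^{|i|}\leq\frac1{16}.
\end{equation}
Decrease $\rho$ so that $F$ maps the closed $\rho$-neighborhood of $M$ into $M$, and so that
\begin{equation}\label{eq.sep}
\text{distinct visits of an $f$-orbit to $\bar B(o,2\rho)$ are at least $2N$ apart.}
\end{equation}
This is possible because $o$ is not periodic. Define a compact neighborhood of $o$ in $\Lambda$ by
\[
K=\{a\in\Lambda:\ |a_j-o_j|\leq\tfrac12\rho\theta^N\text{ for }|j|\leq N\}.
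\]
For each $a\in K$ and $k\in\ZZ$ we fix one choice of matrices as in \eqref{eq.green}.

\begin{definition}
A \emph{link} of length $n\geq2N$ is a triple $(a,b,n)$ with $a,b\in K$ and
\[
|a_j-b_{j-n}|\leq r_j:=\rho\,\theta^{\min(j,n-j)}\qquad(0\leq j<n).
\]
We call $(r_j)$ its \emph{radius}. Its \emph{trace} is given by $x_j=a_j$ on the \emph{first half} $0\leq j<n/2$, and by $x_j=b_{j-n}$ on the \emph{second half} $n/2\leq j<n$.

A \emph{chain} is a partition of $\ZZ$ into finite intervals $[c,c')$, each labeled by a link of length $c'-c$. The left endpoints are its \emph{cuts}. Concatenation gives its trace $(x_t)_{t\in\ZZ}$ and its radius $(r_t)_{t\in\ZZ}$. A point $y\in M$ \emph{shadows} the chain if $|y_t-x_t|\leq r_t$ for all $t$.
\end{definition}

Thus $r_t=\rho\theta^{k(t)}$, where $k(t)$ is the distance from $t$ to the cuts. In particular $r_{t+i}\leq\theta^{-|i|}r_t$.

\subsection{The shadowing estimate}
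The next result is a variant of Katok's shadowing lemma \cite{Katok}. Proofs of shadowing by approximate inverses are classical; see \cite{DS} for the nonuniform case.

\begin{proposition}\label{prop.shadow}
Each chain is shadowed by exactly one point $y$. This point satisfies $|y_t-x_t|\leq r_t/4$ for all $t\in\ZZ$.
\end{proposition}

\begin{proof}
We attach some data to each $t\in\ZZ$, leaving the dependence on $t$ implicit. Let $[c,c')$ be the interval containing $t$, with link $(a,b,n)$. Put $k=k(t)$ and $W=\max(k,N)$. Let $m$ be the orbit from which $x_t$ was taken: $m_s=a_{s-c}$ for all $s$ if $t$ is in the first half, and $m_s=b_{s-c'}$ otherwise. Since $m_t$ is $a_k$ or $b_{-k}$, \eqref{eq.green} provides matrices with
\[
G_i-G_{i+1}A_i=\delta_{i0}I,\qquad \|G_i\|\leq C\theta^{3|i|-\beta k},\qquad\text{where }A_i=DF(m_{t+i}).
\]

\begin{claim}\label{claim.window}
If $|s-t|\leq W$, then $|x_s-m_s|\leq r_s$.
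\end{claim}

For $s\in[c,c')$ this follows from the definition of a link. Suppose $s\notin[c,c')$ and recall that all links have length at least $2N$. If $t$ is in the first half, then $t+W<c'$, so $c-N\leq s<c$. Hence $x_s=b'_{s-c}$ for some $b'\in K$. If $t$ is in the second half, then $t-W\geq c$, so $c'\leq s<c'+N$. Hence $x_s=a'_{s-c'}$ for some $a'\in K$. In both cases the definition of $K$ gives $|x_s-m_s|\leq\rho\theta^N\leq r_s$. The claim is proved.

\medskip
For arbitrary sequences $y,e\in(\RR^D)^\ZZ$, define
\[
E(y)_t=y_{t+1}-F(y_t),\qquad
(\Gamma e)_t=\sum_{i=-W}^{W-1}G_{i+1}e_{t+i},\qquad
\Phi(y)=y-\Gamma E(y).
\]
The map $\Gamma$ is linear, and $\Phi$ fixes every $f$-orbit.

\begin{claim}\label{claim.contract}
Suppose that $|y_s-m_s|\leq2r_s$, $|z_s-m_s|\leq2r_s$ and $|y_s-z_s|\leq\lambda r_s$ whenever $|s-t|\leq W$. Then $|\Phi(y)_t-\Phi(z)_t|\leq\lambda r_t/8$.
\end{claim}

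Put $v_i=y_{t+i}-z_{t+i}$ and $R_i=F(y_{t+i})-F(z_{t+i})-A_iv_i$. The identity for the $G_i$ makes the following sum telescope:
\[
\sum_{i=-W}^{W-1}G_{i+1}(v_{i+1}-A_iv_i)=v_0+G_Wv_W-G_{-W}v_{-W}.
\]
Therefore
\begin{equation}\label{eq.difference}
\Phi(y)_t-\Phi(z)_t=G_{-W}v_{-W}-G_Wv_W+\sum_{i=-W}^{W-1}G_{i+1}R_i.
\end{equation}
For $|i|\leq W$ we have $|v_i|\leq\theta^{-|i|}\lambda r_t$ and
\[
|R_i|\leq H(2r_{t+i})^\beta|v_i|\leq H(2\rho)^\beta\theta^{\beta k-2|i|}\lambda r_t.
\]
The two boundary terms in \eqref{eq.difference} contribute at most $2C\theta^{2W-\beta k}\lambda r_t\leq2C\theta^N\lambda r_t$. Since $\|G_{i+1}\|\leq C\theta^{3|i|-3-\beta k}$, the sum contributes at most $CH(2\rho)^\beta\theta^{-3}\sum_i\theta^{|i|}\lambda r_t$. The claim now follows from \eqref{eq.constants}.

\medskip
Let $\|v\|=\sup_t|v_t|/r_t$ and $\cB=\{y:\|y-x\|\leq1\}$. The two claims give
\begin{equation}\label{eq.phi}
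\|\Phi(y)-\Phi(z)\|\leq\tfrac18\|y-z\|,\qquad \|\Phi(y)-x\|\leq\tfrac14\qquad(y,z\in\cB).
\end{equation}
For the second bound at time $t$, take $z=m$ and $\lambda=2$ in Claim~\ref{claim.contract}, and note that $\Phi(m)_t=m_t=x_t$. A shadowing orbit is a fixed point of $\Phi$ in $\cB$. So \eqref{eq.phi} proves uniqueness and the stated estimate.

For existence, first let the chain be periodic, of period $T$. The finite-dimensional space $V$ of $T$-periodic sequences contains $x$ and is preserved by $E$ and $\Gamma$. If $e\in V$ and $\|e\|\leq3/4$, then $y\mapsto\Phi(y)+e$ is a contraction of $\cB\cap V$ into itself. Its fixed point satisfies $\Gamma E(y)=e$. Hence the linear map $\Gamma:V\to V$ is surjective, and so it is injective. Taking $e=0$, we get $y\in\cB$ with $E(y)=0$. Then $y_{t+1}=F(y_t)\in M$ for all $t$, so $y$ is an $f$-orbit.

An arbitrary chain agrees with periodic chains on larger and larger intervals $[-R,R]$. Any accumulation point of their shadowing points shadows it.
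\end{proof}

\section{Injective codings by loop shifts}\label{sec.coding}

We keep the setting of Sec.~\ref{sec.links} and prove Theorem~\ref{thm.coding}.

\subsection{Overlapping chains}

\begin{lemma}\label{lem.overlap}
If $y$ shadows two chains, then it shadows a chain whose set of cuts is the union of theirs.
\end{lemma}

\begin{proof}
At a cut $c$ of either chain, $y_c$ is within $\rho$ of $K$, so $y_c\in\bar B(o,2\rho)$. By \eqref{eq.sep}, distinct elements of the union are at least $2N$ apart. Let $c<c'$ be consecutive ones. If $[c,c')$ is an interval of one of the chains, we keep its link.

Otherwise, one chain has an interval $[c,d)$ with $d\geq c'+2N$, labeled $(a,\cdot,\cdot)$. The other has an interval $[d',c')$ with $d'\leq c-2N$, labeled $(\cdot,b,\cdot)$. Let $t\in[c,c')$ and $r^*_t=\rho\theta^{\min(t-c,c'-t)}$. Let $x$ and $r$ be the trace and radius of the first chain. By Proposition~\ref{prop.shadow}, $|y_t-x_t|\leq r_t/4\leq r^*_t/4$. In the first half of $[c,d)$ we have $x_t=a_{t-c}$. In the second half,
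\[
|x_t-a_{t-c}|\leq\rho\theta^{d-t}\leq\theta^{2N}r^*_t\leq r^*_t/4.
\]
Thus $|y_t-a_{t-c}|\leq r^*_t/2$. The same argument for the other chain, with the halves exchanged, gives $|y_t-b_{t-c'}|\leq r^*_t/2$. So $(a,b,c'-c)$ is a link, and $y$ stays within $r^*$ of its trace on $[c,c')$.
\end{proof}

\subsection{Unique factorization}
A finite string of links, laid end to end from time $0$, has a trace $x'$ and a radius $r'$. We say that it \emph{replaces} a link of length $n$ and trace $x$ if its total length is $n$ and
\[
|x_j-x'_j|\leq r'_j/2\qquad(0\leq j<n).
\]
Between single links this relation is reflexive and symmetric. A link is \emph{prime} if no string of two or more links replaces it.

For each $n$, choose a maximal set of prime links of length $n$ none of which replaces another. This set is finite, because its traces are bounded and uniformly separated in $(\RR^D)^n$. Let $\cA$ be the union of these sets and $X$ the loop shift on $\cA$. The points of $X$ are the chains labeled in $\cA$. Let $\pi:X\to M$ send a chain to the point that shadows it.

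\begin{proposition}\label{prop.loop}
The map $\pi$ is continuous, equivariant and injective. Its image contains every point that visits $K$ infinitely often in the past and in the future.
\end{proposition}

\begin{proof}
Equivariance follows from the uniqueness in Proposition~\ref{prop.shadow}. So does continuity: if chains converge in $X$, any accumulation point of their images shadows the limit chain.

\emph{Injectivity.} Let $y$ shadow a chain of $X$, with trace $x$ and radius $r$. Consider any other chain shadowed by $y$ whose cuts include those of the first, with trace $x'$ and radius $r'\geq r$. Proposition~\ref{prop.shadow} gives
\[
|x_t-x'_t|\leq r_t/4+r'_t/4\leq r'_t/2.
\]
So each link of the first chain is replaced by the string of links that the other chain has on the same interval. Since the links of $\cA$ are prime, there are no additional cuts. By Lemma~\ref{lem.overlap}, two chains of $X$ shadowed by $y$ therefore have the same cuts. Their corresponding links then replace each other, so they are equal by the choice of $\cA$.

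\emph{The image.} Let $y$ visit $K$ infinitely often in both directions. Cut $\ZZ$ at the times of these visits and label each interval $[c,c')$ by $(y_c,y_{c'},c'-c)$. By \eqref{eq.sep} this is a chain. Its trace is the orbit of $y$, so $y$ shadows it.

If we replace any number of links in a chain shadowed by $y$, then $y$ shadows the new chain. Indeed, on each modified interval,
\[
|y_t-x'_t|\leq r_t/4+r'_t/2\leq r'_t.
\]
Replace every nonprime link by a string of shorter links, and repeat. On each of the original intervals this process stops after finitely many rounds. In the limit we obtain a chain of prime links shadowed by $y$. Finally, by maximality, each of these can be replaced by a link of $\cA$. Hence $y\in\pi(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.coding}]
Each nonperiodic point of a block has a relative neighborhood $K$ as in Sec.~\ref{sec.links}. By the Lindel\"of property, countably many such sets $K_i$ cover the nonperiodic points of all blocks with rational parameters. Let $\pi_i:X_i\to M$ be the corresponding maps.

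By Lemma~\ref{lem.blocks}, a hyperbolic measure $\mu$ gives positive mass to some $K_i$. By ergodicity and Proposition~\ref{prop.loop}, $\mu(\pi_i(X_i))=1$. We discard the $X_i$ with fewer than two loops, since they carry no nonatomic measure. The others have positive entropy, which is at most $h_{\rm top}(f)$ because $\pi_i$ is injective.
\end{proof}

\section{Unions of Markov shifts}\label{sec.union}

Say that a Borel system has \emph{type $(p,h)$} if all its measures have period $p$ and entropy less than $h$. By Lemma~\ref{lem.period} and Theorem~\ref{thm.hochman}(b), every Borel system $Y$ has a subsystem $Y[p,h]$ carrying exactly its measures with these two properties.

\begin{lemma}\label{lem.universal}
Let $X$ be an irreducible Markov shift of period $p$ and entropy $h\in(0,\infty)$. Every system of type $(p,h)$ embeds into $X[p,h]$. Moreover, $X[p,h]$ is almost-Borel isomorphic to a Markov shift.
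\end{lemma}

\begin{proof}
Let $(Y,T)$ have type $(p,h)$ and let $Q\subset Y$ be given by Lemma~\ref{lem.period}. The measures of $(Q,T^p)$ have entropy less than $ph$. Theorem~\ref{thm.hochman}(c) gives an embedding $\psi$ of $(Q,T^p)$ into one of the $p$ mixing pieces of $(X,\sigma^p)$. Setting $\psi(T^jy)=\sigma^j\psi(y)$ for $y\in Q$ and $0\leq j<p$ extends it to an embedding of $Y$ into $X$. The image measures are carried by $X[p,h]$, which proves the first assertion.

Let $X'$ be the loop shift with $\lfloor e^{hpn}/n^2\rfloor$ loops of length $pn$ for each $n\geq2$. It has period $p$. Its series satisfies $L(e^{-h})<1$, and $L(z)=\infty$ for $z>e^{-h}$. By Theorem~\ref{thm.gurevic}, $X'$ has entropy $h$ and no \mme, so it has type $(p,h)$. By the first assertion, $X'$ and $X[p,h]$ embed into each other. Theorem~\ref{thm.hochman}(a) gives $X'\cong X[p,h]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.union}]
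Number the subsystems $i=1,2,\dots$, and put
\[
U_i=Y[p_i,h_i],\qquad U=\bigcup_iU_i.
\]
We have $X_i[p_i,h_i]\into U_i$ through $Y_i$, and the reverse embedding by Lemma~\ref{lem.universal}. So $U_i\cong X_i[p_i,h_i]$. The same lemma then gives $U_i\sqcup U_i\into U_i$. We claim that
\begin{equation}\label{eq.disjoint}
U\cong\bigsqcup_iU_i.
\end{equation}

Sending a point to the first $U_i$ that contains it embeds $U$ into the disjoint union. For the converse we use a standard device from cardinal algebras \cite{Tarski}. Combine $U_i\sqcup U_i\into U_i$ with the identity on $U\setminus U_i$. This gives embeddings $\alpha_i:U\to U$ and $\gamma_i:U_i\to U$ with disjoint images. Embed $U_i$ into $U$ by
\[
\alpha_1\circ\dots\circ\alpha_{i-1}\circ\gamma_i.
\]
For $j>i$, the image of $U_j$ lies in that of $\alpha_1\circ\dots\circ\alpha_{i-1}\circ\alpha_i$, so it misses the image of $U_i$. Hence $\bigsqcup_iU_i\into U$, and \eqref{eq.disjoint} follows from Theorem~\ref{thm.hochman}(a).

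By hypothesis, a measure of $Y\setminus U$ is carried by some $Y_i$. It is not carried by $U_i$, so it corresponds to the unique \mme\ of $X_i$. Choose one such index for each measure of $Y\setminus U$, and let $J$ be the set of chosen indices. Separating these countably many measures by their generic points, we get
\[
Y\setminus U\cong\bigsqcup_{i\in J}\bigl(X_i\setminus X_i[p_i,h_i]\bigr).
\]
Together with \eqref{eq.disjoint}, this yields
\[
Y\cong\bigsqcup_{i\in J}X_i\ \sqcup\ \bigsqcup_{i\notin J}X_i[p_i,h_i].
\]
By Lemma~\ref{lem.universal}, each term is almost-Borel isomorphic to a Markov shift. So is their disjoint union.
\end{proof}

\section{$C^{1+}$ surface diffeomorphisms}\label{sec.surface}

Let $M$ be a surface. Take the loop shifts $X_i$ of Theorem~\ref{thm.coding}, with periods $p_i$, entropies $h_i$ and images $Y_i=\pi_i(X_i)$. We use two facts.
\begin{enumerate}[(A)]
\item Every measure that is hyperbolic or has positive entropy is carried by some $Y_i$. It then has period $p_i$ and entropy at most $h_i$.
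\item If $p_i\mid p$ and $0<h<h_i$, then $f$ has a measure with maximal period $p$ and entropy $h$.
\end{enumerate}
Fact (A) is Theorem~\ref{thm.coding} combined with Ruelle's inequality. For (B), use Lemma~\ref{lem.universal} to embed a $p$-Bernoulli system of entropy $h$ into $X_i$.

\subsection{The structure theorem}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
With the notation of Lemma~\ref{lem.period}, put
\[
Y=\bigcup_i\bigl(Y_i\cup M^{(p_i)}\bigr),\qquad Z=M\setminus Y.
\]
Then $Y$ carries exactly the measures that have some $p_i$ as a period. By (A), such a measure is carried by some $Y_j$ or has zero entropy. As all $h_i$ are positive, Theorem~\ref{thm.union} applies, and $Y$ is almost-Borel isomorphic to a Markov shift. By (A) again, every measure carried by $Z$ satisfies (i) and (ii). By the ergodic decomposition, all invariant probabilities on $Z$ have zero entropy.

It remains to see that a measure $\mu$ fails (iii) exactly when some $p_i$ is a period of $\mu$. By (B), each $p_i$ is the maximal period of a measure of positive entropy, which gives one direction. Conversely, let a period $p$ of $\mu$ be the maximal period of a measure $\nu$ of positive entropy. By (A), some $p_i$ is a period of $\nu$. Then $p_i\mid p$, so $p_i$ is a period of $\mu$.
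\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{thm.class}]
The sequences $u$ and $\eta$ depend only on the measures of positive entropy, so they are invariants. By (A) and (B),
\begin{equation}\label{eq.u}
u(p)=\sup\{h_i:\ p_i\mid p\}.
\end{equation}

Let $U=\bigcup_iY[p_i,h_i]$ as in Sec.~\ref{sec.union}. A measure of $Y\setminus U$ is the \mme\ of some $Y_i$, so it is $p_i$-Bernoulli. Its entropy is at least $h_j$ whenever $p_j\mid p_i$, so it equals $u(p_i)$. Conversely, by (A) and \eqref{eq.u}, a measure with maximal period $p$ and entropy $u(p)>0$ is carried by $Y\setminus U$. Hence the countably many measures of $Y\setminus U$ consist, for each $p$ with $u(p)>0$, of $\eta(p)$ measures that are $p$-Bernoulli of entropy $u(p)$.

Let $f'$ be another surface diffeomorphism with the same $u$ and $\eta$, and mark its objects with primes. Ornstein's theorem gives $Y\setminus U\cong Y'\setminus U'$. A measure of $U$ has, for some $i$, period $p_i$ and entropy less than $u(p_i)$. By \eqref{eq.u} for $f'$, it has period $p'_j$ and entropy less than $h'_j$ for some $j$. So the subsystems $U[p'_j,h'_j]$ cover $U$ up to an almost null set. Lemma~\ref{lem.universal} and \eqref{eq.disjoint} give $U\into\bigsqcup_jU'_j\cong U'$. By symmetry and Theorem~\ref{thm.hochman}(a), $U\cong U'$. Thus $Y\cong Y'$, while $Z$ and $Z'$ carry no measure of positive entropy.
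\end{proof}

\appendix

\section{A Borel eigenfunction}\label{sec.app}

\begin{proof}[Proof of Lemma~\ref{lem.period}]
Let $\omega=e^{2\pi i/p}$ and let $g_1,g_2,\dots$ be the indicator functions of a countable generating algebra. Put
\[
\phi_j(x)=\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\omega^{-k}g_j(T^kx)
\]
where the limit exists, and $\phi_j(x)=0$ elsewhere. Let $\phi(x)$ be the first nonzero term of $\phi_1(x),\phi_2(x),\dots$, or $0$ if there is none. Then $\phi$ is Borel and $\phi\circ T=\omega\phi$ everywhere. Take
\[
Q=\{x:\ \phi(x)\neq0,\ 0\leq\arg\phi(x)<2\pi/p\}.
\]
Then $T^pQ=Q$, and $Q,\dots,T^{p-1}Q$ partition the invariant set $\{\phi\neq0\}$.

Let $\mu$ be a measure. By the ergodic theorems, $\phi_j$ is the orthogonal projection of $g_j$ onto the $\omega$-eigenspace in $L^2(\mu)$. The $g_j$ span a dense subspace. So this eigenspace is nontrivial if and only if $\mu(\phi\neq0)>0$, that is, if and only if $\mu(\phi\neq0)=1$.
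\end{proof}

\end{document}
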